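# Failure of Prandtl–Batchelor selection for steady MHD flows in noncircular eddies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Prandtl–Batchelor principle is false in plane magnetohydrodynamics, and we identify the obstruction. For every magnetic Prandtl number other than $1/11$ we construct steady viscous–resistive flows, without body force, in strictly convex analytic domains arbitrarily close to a disk. As the dissipation vanishes, they converge with any prescribed number of derivatives to a non-Alfvénic ideal eddy whose vorticity and current density are nonconstant on every streamline. When viscosity and resistivity are equal, such domains exist near every ellipse. The cause is a resonance at $m^2=\mu$, where $m$ is the ratio of the magnetic field to the velocity and $\mu=\langle|u|^2\rangle^2/\langle|u|^4\rangle$ is formed from streamline averages. Conversely, a limiting eddy of any shape that avoids this resonance and the Alfvén value $m^2=1$ has constant vorticity and current. For circular streamlines the two exceptional values coincide. The construction combines a bifurcation from an elliptical vortex, a Floquet reduction in Fourier variables, and a Carleman estimate at the center of the eddy.

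## 1. Introduction

In a steady eddy of a plane ideal fluid, the vorticity is free to vary from one streamline to the next. Prandtl [13] and Batchelor [1] observed that an arbitrarily small viscosity removes this freedom and makes the limiting vorticity constant. In a conducting fluid a small resistivity acts similarly on the magnetic potential, and the result is flux expulsion [15]. Gao, Lin and Zhao [7] asked whether the two effects combine into one selection principle when the Lorentz force is kept. In a disk they found that they do: away from the Alfvén speed, the limiting core has constant vorticity and constant current density.

Neither classical argument depends on the shape of the eddy, so one expects the same of the coupled principle. We show that this expectation is wrong. Consider

$$
u\cdot\nabla u-B\cdot\nabla B+\nabla p=\kappa\nu\Delta u,\qquad
u\cdot\nabla B-B\cdot\nabla u=\nu\Delta B,\qquad
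\nabla\cdot u=\nabla\cdot B=0 \tag{1.1}
$$

in a simply connected plane domain $D$. The magnetic Prandtl number $\kappa>0$ is fixed and $\nu\to0$. Solutions with $\nu=0$ are called ideal. With $\nabla^\perp=(-\partial_2,\partial_1)$ we write $u=\nabla^\perp\Phi$, $B=\nabla^\perp\Pi$, $\omega=\operatorname{curl}u$ and $j=\operatorname{curl}B$.

We call $u$ a *single eddy* if $\Phi$ is a proper map of $D$ onto an interval $[0,s_*)$ whose only critical point, the center, is a nondegenerate minimum. Eddies of the opposite orientation are obtained by reflection. In an ideal single eddy $B=mu$, where $m$ is constant on each streamline. Let

$$
\langle F\rangle=\frac{\oint F|u|^{-1}dl}{\oint|u|^{-1}dl},\qquad
\mu=\frac{\langle|u|^2\rangle^2}{\langle|u|^4\rangle}\in(0,1],
$$

with the integrals taken over a streamline. The function $\mu$ extends continuously to the center. Its value there is $2/(2+e^2)$ if the eigenvalues of $\nabla^2\Phi$ are in the ratio $(1+e):(1-e)$.

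Let $A$ be the area inside a streamline and $\Omega(A)$ the mean vorticity over that area. We will see that a non-Alfvénic limit of (1.1) obeys the selection law

$$
m\Omega=J,\qquad
\frac{d}{dA}\left(A^2\,\Omega\,\Omega_A\,\frac{1-m^2/\mu}{1-m^2}\right)=Q\,A^2\,\Omega_A^2, \tag{1.2}
$$

where $J$ is a constant and $Q\ge1$ is given in (2.6). The second equation balances the work of the viscous stress against the dissipation. The quotient in it acts as an effective viscosity. It equals one if $B=0$ or if the eddy is circular, and regularity at the center then forces $\Omega_A=0$. In a noncircular eddy it vanishes at $m^2=\mu<1$, and nonconstant solutions can start from that point.

*Relation with Prandtl–Batchelor theory.* Fei, Gao, Lin and Tao constructed Prandtl–Batchelor flows of the Navier–Stokes equations in a disk and in an annulus [5, 6], and Jia and Tao treated a channel with counter-moving walls [11]. Drivas, Iyer and Nguyen constructed the periodic boundary layer in noncircular domains [4]. In the converse direction, Gui, Xie and Xu [10] proved that in a bounded simply connected domain every $C^2$ limit of steady Navier–Stokes flows, tangent to the wall and attained in $H^1_{\rm loc}\cap L^\infty_{\rm loc}$, has constant vorticity. Theorem 1.1 shows that this fails for (1.1), even for one convex eddy and under much stronger convergence.

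*Relation with flux expulsion and MHD equilibria.* The first relation in (1.2) is Ohm's law averaged over a flux surface, as in [12]. For $J=0$ it gives the expulsion $B=0$ of [15]; see [9] for the dynamical problem. The closest earlier result is the conditional rigidity theorem in [7, Appendix B]. It shows that a smooth non-Alfvénic single eddy in a disk is radial, and then applies two integral identities. We take those identities from [7]. We also use the classical change of stream function that turns field-aligned flow into a semilinear elliptic equation [7, 8]. To our knowledge, the second relation in (1.2) and the resonance $m^2=\mu$ are new.

*Relation with elliptical flows.* Plane waves on a flow with elliptical streamlines satisfy a periodic system of ordinary differential equations [2, 3]. We use a steady two-dimensional version of this device, and reduce the system to a scalar equation by a Grushin problem [14].

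Our main result is the following.

**Theorem 1.1.** *Let $\kappa>0$, $\kappa\ne1/11$. There is $e_0(\kappa)\in(0,1]$, with $e_0(1)=1$, such that the following holds for every $0<e<e_0(\kappa)$ and every integer $\ell\ge3$. There are strictly convex domains $D$ with real-analytic boundary, arbitrarily close in $C^\ell$ to the ellipse $\{(1+e)x_1^2+(1-e)x_2^2<1\}$, each carrying an ideal flow $(u^0,B^0)\in C^\ell(\overline D)$ with these properties.*

1. *The field $u^0$ is a single eddy, and $B^0=mu^0$ with $0<m^2\le\mu<1$ on $\overline D$. The equality $m^2=\mu$ holds at the center and nowhere else.*
2. *The vorticity and the current density are nonconstant on every closed streamline, and $\langle\omega^0\rangle$ increases strictly from the center to the wall.*
3. *For every sufficiently small $\nu>0$, system (1.1) has a solution $(u^\nu,B^\nu)\in C^\ell(\overline D)\cap C^\infty(D)$ with $u^\nu\cdot n=0$ on $\partial D$, with magnetic circulation $\oint_{\partial D}B^\nu\cdot dl$ independent of $\nu$, and with*
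$$
\|u^\nu-u^0\|_{C^\ell(\overline D)}+\|B^\nu-B^0\|_{C^\ell(\overline D)}\le C\nu .
$$

The second theorem shows that, apart from the Alfvén value, this resonance is the only obstruction.

**Theorem 1.2.** *Let $\kappa>0$, and let $(u^\nu,B^\nu)$ be smooth solutions of (1.1) in $D$ for a sequence $\nu\to0$, with no boundary condition. Suppose they converge in $H^1_{\rm loc}(D)$ to $(u^0,B^0)\in C^2(D)$, and that $u^0$ is a single eddy. Then $m$ has a limit $m_0$ at the center. If $m_0^2\ne1$ and $m_0^2$ is not a value of $\mu$ in $D$, then $\omega^0$ and $j^0$ are constant and $B^0=m_0u^0$.*

*If $4\kappa m_0^2>(1+\kappa)^2$, weak convergence in $L^4_{\rm loc}(D)$ suffices for the same conclusion.*

In particular the principle holds, whatever the shape of the eddy, when $m_0^2>1$ or $m_0^2<\inf\mu$. For circular streamlines $\mu\equiv1$, which explains why only the non-Alfvénic condition appears in [7].

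**Remark 1.3.** The tangential wall values of $u^\nu$ and $B^\nu$ in Theorem 1.1 are produced by the construction. They depend on $\nu$ and converge in $C^\ell$ at the rate $\nu$. We do not treat arbitrary prescribed wall data or their boundary layers. The limit has arbitrarily high but finite regularity. The value $\kappa=1/11$ is excluded because one coefficient in Lemma 2.3 vanishes there.

*Three main points of the proof.*

*1. A critical ideal core.* Equation (1.2) is nonlocal, since $\mu$ depends on the shapes of the streamlines. At an elliptical vortex with $m^2=\mu$ it vanishes to second order. Its quadratic part has an explicit nonzero solution. The linearization at that solution is a second-order Euler operator plus a smoothing operator, and it is triangular on polynomials.

*2. Reduction to one radial unknown.* In suitable variables the linearized system is a fast rotation plus a diffusion. At the ellipse, the Fourier transform turns it into a periodic $2\times2$ system on each circle of frequencies. Criticality makes the averaged system singular, so one radial unknown is left undetermined at leading order.

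*3. A Carleman estimate at the center.* That unknown satisfies an equation with leading terms $\nu^2\Delta^3+|y|^2\Delta$, where $y=0$ is the center. The second coefficient is the effective viscosity, and it vanishes at $y=0$. A Carleman estimate in the logarithm of the frequency gives a right inverse that is bounded uniformly in $\nu$.

Section 2 constructs the core and an approximate solution. Section 3 contains the linear estimates, Section 4 solves the error equations, and Section 5 proves Theorem 1.1. Appendix A treats the periodic system, and Appendix B proves Theorem 1.2.

## 2. Construction of approximate solutions

### 2.1. Potentials and streamline identities

Let $\{F,G\}=\nabla^\perp F\cdot\nabla G$, let $\Delta_x$ be the Laplacian in $D$, and let $U=(\Phi,\Pi)$, so that $\omega=\Delta_x\Phi$ and $j=\Delta_x\Pi$. System (1.1) holds if and only if, for some constant $J$,

$$
\mathcal N(U)=\nu\mathcal V(U),\qquad
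\mathcal N(U)=\big(\{\Phi,\omega\}-\{\Pi,j\},\ \{\Phi,\Pi\}\big),\qquad
\mathcal V(U)=(\kappa\Delta_x\omega,\ j-J). \tag{2.1}
$$

If $u\cdot n=0$ on the wall, integrating the second equation gives $\oint_{\partial D}B\cdot dl=J|D|$.

Given a function $\chi$ for which $\chi(\Phi)$ has compact support, set

$$
\Lambda^1_UF=\int\big[\chi(\Phi)F_1+\chi'(\Phi)(j-J)F_2\big]dx,\qquad
\Lambda^2_UF=\int\chi(\Phi)F_2\,dx .
$$

Integration by parts shows that

$$
\Lambda^1_U\mathcal N(U)=\Lambda^2_U\mathcal N(U)=0\qquad\text{for every }U. \tag{2.2}
$$

Solutions of (2.1) with $\nu>0$ therefore satisfy $\Lambda^i_U\mathcal V(U)=0$. These are the identities of [7]:

$$
\int\chi(\Phi)(j-J)=0,\qquad
\int\chi'(\Phi)\big[\kappa\omega^2+(j-J)^2\big]+\kappa\chi''(\Phi)\,\omega|u|^2=0. \tag{2.3}
$$

For a single eddy the coarea formula gives

$$
\Lambda^1_U\mathcal V(U)=\kappa\int\chi''(s)R(s)\,ds,\qquad
R(s)=\oint_{\Phi=s}\omega|u|\,dl-\int_{\Phi<s}\Big(\omega^2+\frac{(j-J)^2}{\kappa}\Big)dx. \tag{2.4}
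$$

Thus (2.3) amounts to

$$
\langle j\rangle=J,\qquad R=0 . \tag{2.5}
$$

Let $\Gamma=A\Omega>0$ be the circulation on a streamline, and put

$$
w=A\Omega_A,\quad h=\frac{m^2}{1-m^2},\quad v=\frac1\mu-1,\quad
P=1-hv=\frac{1-m^2/\mu}{1-m^2},\quad Q=1+h^2v+\frac{h(1+h)v}{\kappa}. \tag{2.6}
$$

**Lemma 2.1.** *Let $U\in C^3$ be an ideal single eddy with $\langle j\rangle=J$. Then $m\Omega=J$. Where $m^2\ne1$,*

$$
\omega-\langle\omega\rangle=m(j-J),\qquad j-J=-\frac{mw}{1-m^2}\Big(\frac{|u|^2}{\langle|u|^2\rangle}-1\Big). \tag{2.7}
$$

*If $m^2\neq1$ on and inside a streamline, then on that streamline*

$$
R=\Gamma wP-\int_0^AQw^2\,dA. \tag{2.8}
$$

*Proof.* Stokes' theorem gives $m\Gamma=JA$ and $\langle\omega\rangle=\Gamma_A=\Omega+w$. The ideal equations say that $\omega-mj$ is constant on streamlines, which is the first identity in (2.7). Moreover $j=m\omega+m_\Phi|u|^2$. Its average gives $m_\Phi\langle|u|^2\rangle=-mw$, and its oscillating part then gives the second identity.

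The variance of $|u|^2/\langle|u|^2\rangle$ is $v$. Hence

$$
\oint\omega|u|\,dl=\Gamma\frac{\langle\omega|u|^2\rangle}{\langle|u|^2\rangle}=\Gamma\Omega+\Gamma wP,\qquad
\Big\langle\omega^2+\frac{(j-J)^2}{\kappa}\Big\rangle=(\Gamma\Omega)_A+Qw^2 .
$$

These imply (2.8). ∎

Together with (2.5), this proves (1.2).

### 2.2. Ideal eddies near an ellipse

Fix $0<e<1$. Until Appendix B we use the constants

$$
v_*=\frac{e^2}2,\qquad m_*=(1+v_*)^{-1/2},\qquad J=2v_*^{-1/2},\qquad \beta=1+\frac1\kappa .
$$

Let $\Psi$ be the stream function of a single eddy with $\Delta_x\Psi=f(\Psi)$, and let $\rho$ be the mean of $f$ inside a streamline. Define $\Phi,\Pi$ as functions of $\Psi$, vanishing at the center, by

$$
\frac{d\Phi}{d\Psi}=\sqrt{1+J^2/\rho^2},\qquad \frac{d\Pi}{d\Psi}=\frac J\rho .
$$

The squares of these derivatives differ by one, so $\mathcal N(U)=(\{\Psi,\Delta_x\Psi\},0)=0$. The circulation of $B$ on a streamline is $JA$, so $\langle j\rangle=J$. Also $\Omega^2=\rho^2+J^2$ and $h=J^2/\rho^2$, while $v$ can be computed from $\Psi$. Only the condition $R=0$ remains.

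We parametrize $\Psi$ by a map from the unit disk $\mathbb D$. For $y\in\mathbb D$ let $\theta$ be the polar angle and $\operatorname{av}$ the mean over $\theta$, and put

$$
t=\tfrac12|y|^2,\qquad N=t\partial_t=\tfrac12\,y\cdot\nabla,\qquad
\Delta_e=(1+e)\partial_1^2+(1-e)\partial_2^2,\qquad c(\theta)=1+e\cos2\theta .
$$

The symbol $\Delta$ now denotes the Laplacian in $y$. All our spaces of scalar functions consist of even functions, $F(-y)=F(y)$. We write $H^K_r$ for the radial functions in $H^K(\mathbb D)$, and $H^K_{r,0}$ for those that vanish at the origin.

Let $K$ be a large even integer. Split $F\in H^K$ into its Taylor polynomial $F^p$ of degree $K-2$ at the origin and a remainder $F^r$. Then

$$
\|F\|_{H^K}\simeq|F^p|+\sum_{i\le K}\big\||y|^{i-K}\nabla^iF^r\big\|_{L^2}. \tag{2.9}
$$

Indeed, $\nabla^{K-1}F$ is odd, so Poincaré's inequality in $\theta$ bounds the term $i=K-1$, and Hardy's inequality bounds the lower terms. Treating polynomials and remainders separately, we obtain three facts.

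- (a) For even $|\alpha|$, the map $F\mapsto\operatorname{av}\big((y/|y|)^\alpha F\big)$ is bounded on $H^K$.
- (b) The operator $(N+z)^{-1}F=\int_0^1s^{z-1}F(\sqrt s\,y)\,ds$ is bounded on $H^K$ if $z>0$. It is bounded on remainders if $\operatorname{Re}z>-(K-1)/2$.
- (c) The bilinear map $(F,G)\mapsto FG/t$ is bounded on $H^K_{r,0}$.

Let $\mathcal X$ be the space of $\psi\in H^{K+2}$ that are even in each variable, vanish at $0$, and have boundary values in the span of $1,\cos2\theta,\cos4\theta$. Write $\psi^p=\sum_d\psi^{(d)}$ in homogeneous parts and set

$$
X=\sum_d\frac{\nabla\psi^{(d)}}d+\frac{y\,\psi^r}{|y|^2},\qquad x=E\,(y-X(y)),\qquad E=\operatorname{diag}\big((1+e)^{-1/2},(1-e)^{-1/2}\big). \tag{2.10}
$$

Then $y\cdot X=\psi$. By (2.9), the entries of $\nabla X$ and of $y\otimes\nabla^2X$ belong to $H^K$. For small $\psi$ the map $y\mapsto x$ is a diffeomorphism, and we define $\Psi(x)=t(y)$. As a function of $E^{-1}x$, this is $t+\psi$ to first order in $\psi$.

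The expression $\Delta_xt$ is a smooth function of $\nabla X$ and $y\otimes\nabla^2X$. Hence

$$
\psi\longmapsto\big(\Delta_xt-2,\ \ \partial_1^2\psi(0),\ \ \text{coefficient of }\cos4\theta\text{ in }\psi|_{\partial\mathbb D}\big)
$$

is smooth near $0\in\mathcal X$, with first component in the subspace of $H^K$ of functions even in each variable. The derivative of that component at $0$ is $\Delta_e$. The kernel of $\Delta_e$ in $\mathcal X$ is spanned by $H_2$ and $H_4$, where $H_d=\operatorname{Re}(x_1+ix_2)^d$ with $x=Ey$. So the map is a local diffeomorphism. Restricting its inverse, we obtain a smooth family of ideal eddies with parameters

$$
p=(f-2,\,p_2,\,p_4)\in H^K_r\times\mathbb R^2 .
$$

By (a) and (b), the functions $A/t$, $A_t$, $\rho$ and $v$ depend smoothly on $p$ in $H^K_r$. So does $N\rho=(tA_t/A)(f-\rho)$, which vanishes at the origin. With $A_*=2\pi(1-e^2)^{-1/2}$, formula (2.8) reads $R=A_*t^2\mathcal E(p)$, where

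$$
\mathcal E=\mathsf a\rho\,\frac{(N\rho)P}{t}-(N+2)^{-1}\Big[\frac{\mathsf aQ}{1+h}\,\frac{(N\rho)^2}{t}\Big],\qquad \mathsf a=\frac{A^2}{A_*t^2A_t}.
$$

At $p=0$ we have $\mathsf a=1$, $\rho=2$, $m=m_*$, $v=v_*$, $P=0$ and $Q=\beta(1+h)$. Thus $\mathcal E$, which is smooth with values in $H^{K-2}_r$, vanishes to second order at $0$. Denoting first variations by a dot, its quadratic part is

$$
\mathcal E_2=2\dot\rho_t\,\dot P-\beta(N+2)^{-1}\big(t\dot\rho_t^{\,2}\big). \tag{2.11}
$$

**Lemma 2.2.** *Let $\psi\in\mathcal X$, with $g=\Delta_e\psi$ radial. Then the variations at $p=0$ in the direction $\psi$ satisfy $\dot\rho=(N+1)^{-1}g$ and*

$$
(N+1)(N+2)\dot P=\Big(\frac52N+2\Big)g+b(N)\,\frac{\operatorname{av}\Delta\psi-g}{v_*},\qquad b(N)=\frac{1+v_*}2N+1-2v_* . \tag{2.12}
$$

*Proof.* The formula for $\dot\rho$ is immediate, and $\dot P=\dot\rho-\dot v/v_*$. We have $1+v=I_0I_2/I_1^2$, where $I_i(t)=\frac d{dt}\int_{\Psi<t}|\nabla_x\Psi|^{2i}dx$. In the coordinates $E^{-1}x$, the unperturbed value of $|\nabla_x\Psi|^2$ is $2tc$, and its variation is $4tc\psi_t+c'\psi_\theta$. Including the motion of the level set, we get

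$$
\dot I_i=A_*(2t)^i\operatorname{av}\Big[(2i-1)c^i\psi_t-\big(ic^i+\tfrac12(c^i)''\big)\frac\psi t\Big].
$$

Write $\psi=t(\psi_0+\psi_2\cos2\theta+\psi_4\cos4\theta+\cdots)$ with radial coefficients. Then

$$
\dot v=e\big[3(N+1)-(1+v_*)(N+2)\big]\psi_2+\tfrac34e^2(N+3)\psi_4 .
$$

The angular modes $0$ and $2$ of $\Delta_e\psi=g$ are

$$
2(N+1)^2\psi_0+e(N+1)(N+2)\psi_2=g,
$$

$$
2N(N+2)\psi_2+2eN(N+1)\psi_0+e(N+2)(N+3)\psi_4=0 .
$$

Eliminating $\psi_0$ and $\psi_4$ gives $\dot v=e\,b(N)\psi_2-\frac32v_*N(N+1)^{-1}(N+2)^{-1}g$. Since $\operatorname{av}\Delta\psi=2(N+1)^2\psi_0$, the first mode equation also gives $e(N+1)(N+2)\psi_2=g-\operatorname{av}\Delta\psi$. This proves (2.12). ∎

### 2.3. The critical core

Choose a homogeneous quartic $\psi_*\in\mathcal X$ with $\Delta_e\psi_*=2t$. Then $\dot\rho=t$, and $\dot P$ is a multiple of $t$. Adding a multiple of $H_4$ changes that multiple at will, because $\operatorname{av}\Delta H_4\ne0$ and $b(1)>0$. We arrange that

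$$
\dot\rho=t,\qquad\dot P=\beta t/6 .
$$

Then $\mathcal E_2=0$. Let $p_*=(2t,0,p_{4*})$ be the corresponding parameter direction.

For radial $g$, let $\psi_g$ solve $\Delta_e\psi_g=g$, be constant on $\partial\mathbb D$, and vanish at $0$. Put $\Theta g=(\operatorname{av}\Delta\psi_g-g)/v_*$. By (2.11) and (2.12), the derivative of $\mathcal E_2$ at $\psi_*$ in the direction $\psi_g$ is $\frac\beta3\Sigma g$, where

$$
\Sigma=(N+1)^{-1}(N+2)^{-1}S,\qquad S=N^2-4N+\frac6\beta\Big(\frac52N+2+b(N)\Theta\Big). \tag{2.13}
$$

**Lemma 2.3.** *There is a real monic quadratic polynomial $\sigma$ such that $S-\sigma(N)$ maps $L^2_r$ boundedly into every $H^i_r$. Moreover, $St^d=\sigma_dt^d+$ a polynomial of lower degree.*

*Suppose that $\kappa>1/11$, or that $\kappa<1/11$ and $e$ is small. Then every $\sigma_d$ is nonzero, and $\Sigma$ is a surjective Fredholm operator on $H^K_r$ for all large even $K$.*

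*Proof.* Extend $g$ by zero. Let $\vartheta$ be the polar angle of the Fourier variable $k$, and set

$$
\psi^\circ(y)=(2\pi)^{-2}\int(1-\cos k\cdot y)\,\frac{\hat g(k)}{|k|^2c(\vartheta)}\,dk .
$$

Then $\Delta_e\psi^\circ=g$ and $\operatorname{av}\Delta\psi^\circ=\operatorname{av}(1/c)\,g$. Every $\partial_\theta^i\psi^\circ$ lies in $H^2(\mathbb D)$, because the derivatives fall only on $1/c$. So $\psi^\circ$ has a smooth trace, and $\psi_g-\psi^\circ$ is smooth on $\overline{\mathbb D}$. Thus $\Theta$ differs by a smoothing operator from the constant $\Theta_\infty=((1-e^2)^{-1/2}-1)/v_*$. This proves the first assertion. For large $K$, fact (b) inverts the linear factors of $\sigma(N)$ on remainders. Hence $\Sigma$ is Fredholm.

The map $q\mapsto\Delta_e((1-|y|^2)q)$ is injective, and so bijective, on polynomials of degree at most $2d$. For $g=t^d$, therefore, $\psi_g$ is a polynomial whose top part is divisible by $|y|^2$. With $z=y_1+iy_2$, that part is a combination of

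$$
\frac{z^{d+1+l}\,\bar z^{\,d+1-l}}{(d+1+l)!\,(d+1-l)!},\qquad |l|\le d .
$$

In this basis and the analogous basis in degree $2d$, the matrix of $\Delta$ is $4I$. The matrix of $\Delta_e$ is $4T_d$, where $T_d$ is tridiagonal with entries $e/2,1,e/2$. So $\Theta t^d=\Theta_dt^d+$ lower powers, with

$$
1+v_*\Theta_d=(T_d^{-1})_{00}=\max_q\ \operatorname{av}(2q-cq^2).
$$

The maximum is over real trigonometric polynomials of degree at most $d$ in $2\theta$. It follows that $\Theta_0=0$ and that $(1-v_*)^{-1}=\Theta_1\le\Theta_d\le\Theta_\infty$ for $d\ge1$.

We now have $\sigma_d=d^2-4d+6n_d/\beta$, where $n_d=\frac52d+2+b(d)\Theta_d$. Since $b(d)=(1-v_*)(1+d/2)+(d-1)v_*$,

$$
n_0=2,\qquad n_1=6,\qquad n_d>3(d+1)=\lim_{e\to0}n_d\quad(d\ge2).
$$

Thus $\sigma_d>0$ for $d=0$ and for $d\ge4$, and $\sigma_1=3(11\kappa-1)/(1+\kappa)$. The numbers $\sigma_2,\sigma_3$ strictly exceed their limits $54/\beta-4$ and $72/\beta-3$ as $e\to0$. They are therefore nonzero for small $e>0$, and positive for all $e$ if $\kappa>1/11$. In these cases the range of $\Sigma$ is closed and contains all polynomials in $t$, so $\Sigma$ is onto. ∎

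From now on we assume the hypothesis of Lemma 2.3.

**Proposition 2.4.** *For large even $K$ there is a smooth curve $p(\delta)=\delta p_*+O(\delta^2)$ with $\mathcal E(p(\delta))=0$. Along it $\nabla X(0)=0$ and $\rho(0)=2$. Moreover $\rho=2+\delta t+O(\delta^2)$ and $P=\delta\beta t/6+O(\delta^2)$, with errors in $H^K_{r,0}$.*

*Proof.* If $f(0)=2$ and $p_2=0$, the equation $\Delta_xt=f$ at the origin forces $\nabla^2\psi(0)=0$. Then $\nabla X(0)=0$, $v(0)=v_*$ and $P(0)=0$. By (c), the map

$$
(\delta,f_1)\longmapsto\delta^{-2}\mathcal E(\delta f_1,0,\delta p_{4*})
$$

is smooth near $(0,2t)\in\mathbb R\times H^K_{r,0}$, with values in $H^K_{r,0}$. It vanishes at $(0,2t)$.

The parameter direction $(g,0,0)$ corresponds to $\psi_g$ plus a multiple of $H_2$, and $H_2$ adds only a constant to $\dot P$. So the derivative in $f_1$ is $g\mapsto\frac\beta3(\Sigma g-(\Sigma g)(0))$. This operator is Fredholm, and its range contains every $t^d$ with $d\ge1$. It is therefore onto, and the implicit function theorem applies. ∎

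Let $U_0=(\Phi_0,\Pi_0)$ be this ideal eddy for a small $\delta>0$, and let $D$ be its domain. It satisfies (2.5). We pull all functions back to $\mathbb D$ by (2.10).

The parameters are chosen in the following order: a large Sobolev index $n$, then $K\gg n$, then $\delta$, and finally $\nu$. All coefficients below are thus smooth functions of $\delta$ with values in $C^{n+10}(\overline{\mathbb D})$.

### 2.4. Approximate solutions

We have $\{\Phi_0,\cdot\}=\varpi\partial_\theta$, where $\varpi>0$ and $\varpi\,dx=d\Phi_0\,d\theta$. At $y=0$, and everywhere when $\delta=0$, this coefficient equals

$$
\varpi_*=\sqrt{(1-e^2)/(1-m_*^2)} .
$$

Let $\partial_\theta^{-1}$ be the primitive with mean zero, and put $\zeta=\partial_\theta^{-1}((j_0-J)/\varpi)$. Write $\omega_0-mj_0=\mathcal K(\Phi_0)$. For $U=(\phi,\varphi)$ and $Z=\varphi-m\phi$, define

$$
\mathcal WU=\big(\Delta_x\phi-m\Delta_x\varphi-(m_\Phi j_0+\mathcal K_\Phi)\phi-\{Z,\zeta\},\ Z\big),\qquad
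\mathcal TF=\varpi^{-1}\big(F_1-\{F_2,\zeta\},\ F_2\big).
$$

**Lemma 2.5.** *We have*

$$
\mathcal T\mathcal N'(U_0)=\partial_\theta\mathcal W,\qquad
\Lambda^i_{U_0}F=2\pi\int\chi(\Phi_0)\operatorname{av}(\mathcal TF)_i\,d\Phi_0 . \tag{2.14}
$$

*Proof.* Direct differentiation gives

$$
\mathcal N'(U_0)U=\Big(\{\Phi_0,\ \Delta_x\phi-m\Delta_x\varphi-(m_\Phi j_0+\mathcal K_\Phi)\phi\}-\{Z,j_0\},\ \ \{\Phi_0,Z\}\Big).
$$

Since $j_0-J=\{\Phi_0,\zeta\}$, the Jacobi identity gives $\{Z,j_0\}=\{\Phi_0,\{Z,\zeta\}\}-\{\{\Phi_0,Z\},\zeta\}$. This proves the first formula. The second follows from $-\int\chi(\Phi_0)\{F_2,\zeta\}=\int\chi'(\Phi_0)(j_0-J)F_2$. ∎

Substituting $\varphi=W_2+m\phi$ turns $\mathcal WU=W$ into a second-order equation for $\phi$ with operator $(1-m_*^2)\Delta_e+O(\delta)$. We denote by $\mathcal W^{-1}W$ the solution with $\phi=0$ on $\partial\mathbb D$.

Write $\mathcal N(U)=\frac12\mathcal N''(U,U)$ with $\mathcal N''$ symmetric and bilinear, and let $\mathcal V'$ be the linear part of $\mathcal V$. Set

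$$
U_1=\mathcal W^{-1}\partial_\theta^{-1}\mathcal T\mathcal V(U_0),\qquad
U_2=\mathcal W^{-1}\partial_\theta^{-1}\mathcal T\big(\mathcal V'U_1-\mathcal N(U_1)\big).
$$

The first primitive exists by (2.5) and (2.14). For the second, use the reflection $y_2\mapsto-y_2$. Under it $U_0$ is even and $\zeta$ is odd, and $\mathcal T$ and $\mathcal W$ preserve parity. Hence $U_1$ and $\mathcal T(\mathcal V'U_1-\mathcal N(U_1))$ are odd in $y_2$, and the latter has mean zero. When $\delta=0$ we have $\zeta=0$ and $U_1=0$.

The approximate solution $U^a=U_0+\nu U_1+\nu^2U_2$ has the residual

$$
\mathcal R^a=\mathcal N(U^a)-\nu\mathcal V(U^a)=\nu^3\big(\mathcal N''(U_1,U_2)-\mathcal V'U_2\big)+\nu^4\mathcal N(U_2). \tag{2.15}
$$

## 3. Linear estimates for the error equations

### 3.1. Error equations

Put $\mathcal AU=\mathcal T(\mathcal V'U-\mathcal N''(U_1,U))$. Then $U^a+U$ solves (2.1) if and only if

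$$
\nu^{-1}\partial_\theta\mathcal WU-\mathcal AU=-\mathcal T\big(\nu^{-1}\mathcal R^a+\nu\mathcal N''(U_2,U)+\nu^{-1}\mathcal N(U)\big). \tag{3.1}
$$

When $\delta=0$ we have $\mathcal A=\mathcal A^\flat\mathcal W$, where

$$
\mathcal A^\flat W=a\big(\kappa\Delta_e(W_1+m_*\Delta_eW_2),\ \ m_*W_1+\Delta_eW_2\big),\qquad a=\frac1{\varpi_*(1-m_*^2)} .
$$

On $\mathbb D$ or on $\mathbb R^2$ we use the weighted norms

$$
\|F\|_{\mathcal H^i}=\sum_{|\alpha|\le2}\|y^\alpha F\|_{H^{i-2+|\alpha|}} .
$$

On the disk we set $\mathcal Z^i=\mathcal H^i\times\mathcal H^{i+2}$ and $\mathcal Y^i=H^{i-2}\times H^i$.

**Lemma 3.1.** *We have $\mathcal A\mathcal W^{-1}=\mathcal A^\flat+\mathcal C_\delta$, where $\mathcal C_\delta=\delta\mathcal C+O(\delta^2)$ as a bounded operator $\mathcal Z^i\to\mathcal Y^i$, for $i=n$ and $i=n+2$.*

*Proof.* Commuting the Dirichlet problem with $y^\alpha$ shows that $\mathcal W^{-1}:\mathcal Z^i\to(\mathcal H^{i+2})^2$ is bounded and smooth in $\delta$.

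The differential operator $\mathcal B_\delta=\mathcal A-\mathcal A^\flat\mathcal W$ vanishes at $\delta=0$, and its two rows have orders $4$ and $2$. By Proposition 2.4, the values of $\nabla X$, $m$ and $\varpi$ at the origin do not depend on $\delta$. So the top-order coefficients of $\mathcal B_\delta$ vanish there. They are even, hence $O(|y|^2)$. The coefficients of the next order are odd, hence $O(|y|)$. Therefore $\mathcal B_\delta:(\mathcal H^{i+2})^2\to\mathcal Y^i$ is bounded and smooth in $\delta$. Take $\mathcal C_\delta=\mathcal B_\delta\mathcal W^{-1}$. ∎

### 3.2. The operator at the ellipse

For $\lambda>0$ consider the following operator on $\pi$-periodic functions of $\vartheta$ with values in $\mathbb R^2$:

$$
L_\lambda=\lambda^{-1}\partial_\vartheta+\mathsf M,\qquad
\mathsf M=\begin{pmatrix}\kappa c&\kappa m_*c^2\\ m_*&c\end{pmatrix},\qquad c=c(\vartheta).
$$

Since $m_*^2\operatorname{av}c^2=1$, the matrix $\operatorname{av}\mathsf M$ is singular. Its right and left null vectors are

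$$
\mathsf r=(1,-m_*),\qquad \mathsf l=\frac{(1,-\kappa/m_*)}{1+\kappa},\qquad \mathsf l\cdot\mathsf r=1 .
$$

Put $\mathsf p_0F=\operatorname{av}(\mathsf l\cdot F)$. The next lemma is proved in Appendix A, and we assume its hypothesis from now on.

**Lemma 3.2.** *Suppose that $\kappa=1$, or that $e$ is small depending on $\kappa$. There are constants $c_0,\lambda_0>0$, operators $G_\lambda$ on $L^2$, functionals $\mathsf p_\lambda$ on $L^2$, and functions $\mathsf r_\lambda\in L^2$, all piecewise continuous in $\lambda>0$, such that*

$$
L_\lambda G_\lambda F=F-(\mathsf p_\lambda F)\mathsf r,\qquad\|G_\lambda\|\le C,\qquad\|\mathsf p_\lambda-\mathsf p_0\|\le C\min(\lambda,1),
$$

$$
L_\lambda\mathsf r_\lambda=c_0\lambda^2\mathsf r,\qquad\|\mathsf r_\lambda\|_{L^2}\le C(1+\lambda^2).
$$

*The function $\mathsf r_\lambda(\vartheta)$ is smooth in $(\lambda,\vartheta)$ for $0\le\lambda\le\lambda_0$, and $\mathsf r_0=\mathsf r$.*

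We let these objects act on even functions on $\mathbb R^2$ through the Fourier transform, circle by circle, with $\lambda=a\nu|k|^2$. For pairs of functions on $\mathbb R^2$ define

$$
\mathsf I\mathsf w=\Big(\mathsf w_1,\ (2\pi)^{-2}\!\int\frac{1-\cos k\cdot y}{|k|^2}\,\hat{\mathsf w}_2\,dk\Big)\Big|_{\mathbb D},\qquad
\iota F=-a(\Delta F_1,F_2)\big|_{\mathbb D}.
$$

By interior elliptic regularity, $\mathsf I$ maps $H^i(\mathbb R^2)^2$ into $H^i\times H^{i+2}\subset\mathcal Z^i$, and it maps $\mathcal H^i(\mathbb R^2)^2$ into $\mathcal Z^i$. If $\mathsf w$ and $L_\lambda\mathsf w$ are in $H^n(\mathbb R^2)$, then

$$
(\nu^{-1}\partial_\theta-\mathcal A^\flat)\,\mathsf I\mathsf w=\iota L_\lambda\mathsf w . \tag{3.2}
$$

This holds because $\partial_\theta$ becomes $\partial_\vartheta$ and $\Delta_e$ becomes $-|k|^2c$. No additive constant arises in the second component, since $\operatorname{av}\partial_\vartheta\hat{\mathsf w}_2=0$.

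### 3.3. The averaged operator

Define $\mathcal QF=\operatorname{av}(\mathsf l_1F_1+\mathsf l_2\Delta F_2)$. Then

$$
\mathcal Q\,\iota F=-a\Delta\,\mathsf p_0F,\qquad \mathcal Q\mathcal A^\flat W=0\quad\text{for radial }W. \tag{3.3}
$$

On the null direction $\mathsf r$, the first correction is the operator $S$ of (2.13).

**Lemma 3.3.** *For radial $g\in\mathcal H^n(\mathbb R^2)$,*

$$
\mathcal Q\,\mathcal C\,\mathsf I(g\mathsf r)=\frac1{3\varpi_*}\,Sg\qquad\text{in }\mathbb D .
$$

*Proof.* Both sides depend only on $g|_{\mathbb D}$, and both are continuous from $H^{n-2}_r$ to $H^{n-4}_r$. So we may take $g$ to be a polynomial in $t$ on $\mathbb D$.

Move the parameter $p(\delta)$ by $\epsilon$ times the direction corresponding to $\psi_g$. This gives ideal eddies $U^\epsilon$. Let $\dot U$ be their derivative at $\epsilon=0$, taken at fixed $x$. It depends smoothly on $\delta$. Since $\mathcal N'(U_0)\dot U=0$, the pair $\mathcal W\dot U$ is radial.

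Differentiating (2.2) at the ideal state $U^\epsilon$ gives $\Lambda^i_{U^\epsilon}\mathcal N'(U^\epsilon)U_1=0$. Hence

$$
\Lambda^i_{U^\epsilon}\big[\mathcal V(U^\epsilon)-\mathcal N'(U^\epsilon)U_1\big]=\Lambda^i_{U^\epsilon}\mathcal V(U^\epsilon).
$$

The bracket vanishes at $\epsilon=0$, and so does $R$. The right side is zero for $i=2$ and is given by (2.4) for $i=1$. Differentiating in $\epsilon$ and using (2.14), we find

$$
\operatorname{av}(\mathcal A\dot U)_2=0,\qquad
2\pi\operatorname{av}(\mathcal A\dot U)_1=\kappa A_*\frac{d^2}{d\Phi_0^2}\big(t^2\partial_\epsilon\mathcal E\big).
$$

Here $\partial_\epsilon\mathcal E=\frac{\delta\beta}3\Sigma g+O(\delta^2)$. Also $\partial_t^2(t^2F)=(N+1)(N+2)F$, $\kappa\beta=1+\kappa$, and $dt/d\Phi_0=\sqrt{1-m_*^2}+O(\delta)$. With (3.3) this gives

$$
\mathcal Q\mathcal B_\delta\dot U=\mathcal Q\mathcal A\dot U=\frac{\delta\sqrt{1-m_*^2}}{3\varpi_*}\,Sg+O(\delta^2). \tag{3.4}
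$$

It remains to identify $\dot U=(\dot\Phi,\dot\Pi)$ and $W=\mathcal W\dot U$ at $\delta=0$. There $\dot\Phi$ is constant on $\partial\mathbb D$. The operators $\mathcal A$ and $\mathcal N'(U_0)$ annihilate constants. We may therefore add constants to $\dot U$ so that $\dot\Phi=0$ on $\partial\mathbb D$ and $W_2(0)=0$, without affecting (3.4).

The condition $\langle j\rangle=J$ gives $\operatorname{av}\Delta_e\dot\Pi=0$. Hence $\Delta W_2=-m_*W_1$, and

$$
W_1=\operatorname{av}\Delta_e\dot\Phi=(N+1)\dot\Omega=\sqrt{1-m_*^2}\;g .
$$

Thus $\dot U=\sqrt{1-m_*^2}\,\mathcal W^{-1}\mathsf I(g\mathsf r)$ at $\delta=0$. Divide (3.4) by $\delta$ and let $\delta\to0$. ∎

### 3.4. A Carleman estimate for the reduced equation

**Lemma 3.4.** *Let $n$ be large and $\eta>0$ small. There is a linear map $\mathsf h\mapsto g$, from $H^{n-2}_r$ to radial functions on $\mathbb R^2$, such that*

$$
\eta\Delta^3g+Sg=\mathsf h\quad\text{in }\mathbb D,\qquad
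\|g\|_{\mathcal H^n(\mathbb R^2)}+\eta\|g\|_{H^{n+4}(\mathbb R^2)}\le C\|\mathsf h\|_{H^{n-2}},
$$

*with $C$ independent of $\eta$.*

*Proof.* Extend $\mathsf h$ to a radial function in $H^{n-2}(\mathbb R^2)$. We first replace $S$ by $\sigma(N)=(N-N_0)^2+d_0$, where $N_0$ and $d_0$ are real. Put

$$
\xi=\log|k|^2,\qquad \hat g=|k|^{1-n}z(\xi),\qquad\hat{\mathsf h}=|k|^{1-n}z_0(\xi).
$$

Then $\|z_0\|_{L^2(\mathbb R)}\le C\|\mathsf h\|_{H^{n-2}}$. The Fourier transform turns $N$ into $-1-\partial_\xi$, so the equation becomes

$$
\big((\partial_\xi-\gamma)^2+d_0-V\big)z=z_0,\qquad V=\eta\exp(3\xi),\qquad\gamma=\frac{n-3}2-N_0 . \tag{3.5}
$$

Let $q\in C_c^\infty(\mathbb R)$ be real, and let $T=\partial_\xi^2+\gamma^2-V$. Using $V'=3V$ and integrating by parts, we obtain

$$
\big\|((\partial_\xi+\gamma)^2-V)q\big\|^2=\|Tq\|^2+4\gamma^2\|q'\|^2+6\gamma\int Vq^2,
$$

$$
\gamma^2\|q\|^2=(Tq,q)+\|q'\|^2+\int Vq^2 .
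$$

For $\gamma\ge1$ these give $\gamma^{3/2}\|q\|\le\|((\partial_\xi+\gamma)^2-V)q\|$. Take $n$ so large that $\gamma^{3/2}\ge2|d_0|+1$. The adjoint of the operator in (3.5) is then bounded below. By duality, (3.5) has a solution $z$, linear in $z_0$, with $\|z\|\le C\|z_0\|$.

Let $\chi$ be a cutoff equal to one on a unit interval $I$ and supported in its triple $I'$. Multiplying (3.5) by $-\chi^4z$ gives

$$
\int\chi^4Vz^2\le C\|\chi^2z\|\,\big(\|z\|_{L^2(I')}+\|z_0\|_{L^2(I')}\big).
$$

Since $V$ varies by a bounded factor on $I'$, it follows that $\|Vz\|_{L^2(I)}\le C(\|z\|_{L^2(I')}+\|z_0\|_{L^2(I')})$. Summing over $I$ and returning to (3.5), we get $\|Vz\|+\|z\|_{H^2}\le C\|z_0\|$.

Multiply $z$ by a smooth function equal to $0$ for $\xi\le0$ and to $1$ for $\xi\ge1$, and let $g_1$ be the corresponding function of $y$. It satisfies the asserted bound. The cutoff error has bounded frequencies, and $S-\sigma(N)$ is smoothing. So $\eta\Delta^3g_1+Sg_1-\mathsf h$ is bounded in every $H^i_r$ by $C_i\|\mathsf h\|_{H^{n-2}}$.

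By Lemma 2.3 this error equals $-Sg_2$, where $g_2$ is linear in $\mathsf h$ and has a compactly supported radial extension with $\|g_2\|_{H^{n+4}}\le C\|\mathsf h\|_{H^{n-2}}$. Then $g_1+g_2$ solves the equation up to $\eta\Delta^3g_2$. For small $\eta$ a Neumann series removes this term. ∎

## 4. Solvability of the error equations

### 4.1. Linear solvability

**Proposition 4.1.** *Let $\delta>0$ be small and $0<\nu<\nu_0(\delta)$. There is a linear map $\mathcal S_\nu:\mathcal Y^n\to H^{n+2}(\mathbb D)^2$ such that $U=(\phi,\varphi)=\mathcal S_\nu F$ satisfies*

$$
\nu^{-1}\partial_\theta\mathcal WU-\mathcal AU=F,\qquad\phi|_{\partial\mathbb D}=0,\qquad
\|U\|_{H^{n+1}}\le C_\delta\,\nu^{-1/3}\|F\|_{\mathcal Y^n}.
$$

*Proof.* We construct an approximate right inverse of $\mathcal P=\nu^{-1}\partial_\theta-\mathcal A^\flat-\mathcal C_\delta$. Normalize $\|F\|_{\mathcal Y^n}=1$. Constants $C$ are independent of $\delta$ and $\nu$. By solving a Poisson equation and extending, we fix a right inverse $\mathsf E$ of $\iota$ that is bounded from $\mathcal Y^i$ to $H^i(\mathbb R^2)^2$ for $i=n,n+2$.

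**Step 1.** *The ansatz.* Let $\mathsf f=\mathsf p_\lambda\mathsf EF$. It is radial and bounded in $H^n(\mathbb R^2)$. Apply Lemma 3.4 with $\eta=3\varpi_*c_0a^3\nu^2/\delta>0$ to solve

$$
c_0a^3\nu^2\Delta^3g+\frac{\delta}{3\varpi_*}Sg=a\Delta\mathsf f\quad\text{in }\mathbb D,\qquad
\delta\|g\|_{\mathcal H^n}+\nu^2\|g\|_{H^{n+4}}\le C. \tag{4.1}
$$

Set

$$
\mathsf b=\delta\,\mathsf E\,\mathcal C\,\mathsf I(g\mathsf r),\qquad
\mathsf w=\mathsf r_\lambda g+G_\lambda(\mathsf EF+\mathsf b),\qquad
\mathsf f_0=c_0\lambda^2g-\mathsf f-\mathsf p_0\mathsf b .
$$

Then $\|\mathsf b\|_{H^n}+\|\mathsf f_0\|_{H^n}\le C$. By (3.3), Lemma 3.3 and (4.1), the radial function $\mathsf f_0$ is harmonic in $\mathbb D$, hence constant there. Lemma 3.2 gives

$$
L_\lambda\mathsf w=\mathsf EF+\mathsf b+\mathsf f_0\mathsf r-\big((\mathsf p_\lambda-\mathsf p_0)\mathsf b\big)\mathsf r .
$$

Put $W=\mathsf I\mathsf w+(\mathsf f_0,0)$. Since $\mathcal A^\flat(\mathsf f_0,0)=\iota(\mathsf f_0\mathsf r)$, identity (3.2) yields

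$$
\mathcal PW-F=-\iota\big[((\mathsf p_\lambda-\mathsf p_0)\mathsf b)\mathsf r\big]-\mathcal C_\delta\mathsf I(\mathsf w-g\mathsf r)-(\mathcal C_\delta-\delta\mathcal C)\mathsf I(g\mathsf r)-\mathcal C_\delta(\mathsf f_0,0). \tag{4.2}
$$

**Step 2.** *The errors.* The last two terms of (4.2) are $O(\delta)$ in $\mathcal Y^n$. For the others, let $\lambda_1=\delta^{1/3}$. Use a smooth function of $\lambda/\lambda_1$ to split $g=g_{\rm lo}+g_{\rm hi}$, with frequencies in $\lambda\le2\lambda_1$ and $\lambda\ge\lambda_1$ respectively.

A Fourier multiplier $M(k)$ has norm at most $C\sum_{i\le2}\sup(1+|k|)^i|\nabla^iM|$ on $\mathcal H^n(\mathbb R^2)$. For $\nu\le\lambda_1$, the bounds (4.1) and Lemma 3.2 therefore give

$$
\nu\|g_{\rm lo}\|_{\mathcal H^{n+2}}+\|(\mathsf r_\lambda-\mathsf r)g_{\rm lo}\|_{\mathcal H^n}\le\frac{C\lambda_1}{\delta},\qquad
\|g_{\rm hi}\|_{H^n}+\|\mathsf r_\lambda g_{\rm hi}\|_{H^n}\le\frac C{\lambda_1^2}.
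$$

So the second term of (4.2) is at most $C(\lambda_1+\delta\lambda_1^{-2}+\delta)$. Split $\mathsf b=\mathsf b_{\rm lo}+\mathsf b_{\rm hi}$ by inserting $g_{\rm lo}$ and $g_{\rm hi}$ in its definition. The first term is at most

$$
C\|\min(\lambda,1)\,\mathsf b\|_{H^n}\le C\big(\nu\|\mathsf b_{\rm lo}\|_{H^{n+2}}+\|\mathsf b_{\rm hi}\|_{H^n}\big)\le C(\lambda_1+\delta\lambda_1^{-2}).
$$

Hence $\|\mathcal PW-F\|_{\mathcal Y^n}\le C\delta^{1/3}\le\frac12$ for small $\delta$.

**Step 3.** *The bound.* Interpolation in (4.1) gives

$$
\|g\|_{H^{n-1}}\le\|g\|_{H^{n-2}}^{5/6}\|g\|_{H^{n+4}}^{1/6}\le C_\delta\,\nu^{-1/3}.
$$

The same bound follows for $\mathsf w$ in $H^{n-1}$, and then for $\mathcal W^{-1}W$ in $H^{n+1}$. Also $\mathsf w\in H^n$, so $\mathcal W^{-1}W\in H^{n+2}$. The map $F\mapsto W$ is linear, and a Neumann series on $\mathcal Y^n$ completes the proof. ∎

### 4.2. Nonlinear solvability

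We now fix $\delta$ and let constants depend on it.

**Proposition 4.2.** *For small $\nu$, equation (3.1) has a solution $U=(\phi,\varphi)\in H^{n+2}(\mathbb D)^2$ with $\phi|_{\partial\mathbb D}=0$ and $\|U\|_{H^{n+1}}\le C\nu^{5/3}$.*

*Proof.* Put $U=\mathcal S_\nu F$, and call the right side of (3.1) $\mathcal F(F)$. We need a fixed point of $\mathcal F$. The bilinear map $\mathcal T\mathcal N''$ is bounded from $H^{n+1}\times H^{n+1}$ to $\mathcal Y^n$. By (2.15) and Proposition 4.1,

$$
\|\mathcal F(F)\|_{\mathcal Y^n}\le C\big(\nu^2+\nu^{2/3}\|F\|_{\mathcal Y^n}+\nu^{-5/3}\|F\|_{\mathcal Y^n}^2\big).
$$

For small $\nu$, the map $\mathcal F$ preserves the ball of radius $2C\nu^2$, and its Lipschitz constant there is $O(\nu^{1/3})$. ∎

## 5. Proof of Theorem 1.1

Choose $e_0(\kappa)$ so that Lemmas 2.3 and 3.2 apply for $0<e<e_0(\kappa)$. For $\kappa=1$ they apply to every $e\in(0,1)$. Take $n\ge\ell+2$ large, and let $D$ and $(u^0,B^0)=(\nabla^\perp\Phi_0,\nabla^\perp\Pi_0)$ be given by Proposition 2.4.

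The boundary values of $X$ in (2.10) are trigonometric polynomials of degree bounded in terms of $K$, and they are $O(\delta)$. So $\partial D$ is analytic, strictly convex, and as close to the ellipse as we wish.

For small $\delta>0$ both $m^2$ and $\mu$ are close to $m_*^2\in(0,1)$. Proposition 2.4 gives $P=\delta\beta t/6+O(\delta^2t)$. Thus $m^2=\mu$ at the center and $m^2<\mu$ elsewhere, which proves (1).

The same proposition shows that $\rho$, and hence $\Omega$, has a positive $t$-derivative. So $w>0$ away from the center. Since $v>0$, formula (2.7) shows that $\omega^0$ and $j^0$ are nonconstant on every streamline. Also

$$
\partial_t\langle\omega^0\rangle=\partial_t(\Omega+w)=2\delta\sqrt{1-m_*^2}+O(\delta^2)>0 .
$$

This proves (2).

Finally, $U^\nu=U^a+U$ solves (2.1), and $\|U^\nu-U_0\|_{H^{n+1}}\le C\nu$. It therefore defines a solution of (1.1) with the stated convergence. The stream function is constant on $\partial D$, so $u^\nu\cdot n=0$ and the magnetic circulation is $J|D|$ for every $\nu$. Interior smoothness follows from elliptic regularity for the Stokes and Poisson equations. This proves (3). ∎

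## Appendix A. The periodic system

We prove Lemma 3.2. Write $m=m_*$.

**Step 1.** *The principal Floquet exponent.* For $\mathsf w=(z_1,-z_2)$, the equation $L_\lambda\mathsf w=0$ is the cooperative system

$$
z_1'=\lambda\kappa c\,(mcz_2-z_1),\qquad z_2'=\lambda(mz_1-cz_2).
$$

Its monodromy matrix has positive entries. By the Perron–Frobenius theorem, its spectral radius $\exp(-\pi\lambda\gamma)$ is the multiplier of a positive solution, unique up to a factor. The ratio $q=z_1/z_2$ is the unique positive periodic solution of

$$
q'=\lambda\big[\kappa mc^2-(\kappa-1)cq-mq^2\big],
$$

and $\gamma=\gamma(\lambda)=1-m\operatorname{av}q<1$. Average the equation for $q$ and use $m^2\operatorname{av}c^2=1$. With variance and covariance taken over $\vartheta$, this gives

$$
\gamma\,(1+\kappa-\gamma)=m^2\operatorname{Var}q+m(\kappa-1)\operatorname{Cov}(c,q). \tag{A.1}
$$

Near $\lambda=0$, split the equation for $q$ into its mean and oscillating parts. At $q=1/m$ the mean of the bracket vanishes, and its derivative with respect to a constant is $-(1+\kappa)$. By the implicit function theorem, $q$ and $\gamma$ are analytic in $(\lambda,e)$ near $\lambda=0$, including at $e=0$, and $\gamma(0)=0$. The reflection $\vartheta\mapsto-\vartheta$ shows that $\gamma$ is even in $\lambda$. We claim that

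$$
\gamma(\lambda)>0\ \text{ for all }\lambda>0,\qquad\gamma(\lambda)=c_0\lambda^2+O(\lambda^4)\ \text{ with }c_0>0. \tag{A.2}
$$

If $\kappa=1$, this follows from (A.1). Indeed $q$ is not constant, and $q'=\lambda(mc^2-1/m)+O(\lambda^2)$.

Now let $\kappa$ be arbitrary and $e$ small. Evaluating the equation at the extrema of $q$ gives $q=1+O(e)$, uniformly in $\lambda$. Hence $q'=\lambda'[c-q+O(e^2)]$, where $\lambda'=(1+\kappa)\lambda$. It follows that $q=1+eq_1+O(e^2)$ uniformly, where $q_1$ is the periodic solution of $q_1'=\lambda'(\cos2\vartheta-q_1)$. We have

$$
\operatorname{av}(q_1\cos2\vartheta)=\operatorname{av}q_1^2=\frac{\lambda'^2}{2(4+\lambda'^2)} .
$$

So (A.1) gives, uniformly in $\lambda>0$,

$$
\gamma=\frac{\kappa e^2}{1+\kappa}\,\frac{\lambda'^2}{2(4+\lambda'^2)}+O(e^3).
$$

Near $(\lambda,e)=(0,0)$, the function $\gamma/(\lambda e)^2$ is therefore analytic and positive. For $\lambda$ bounded away from zero, the expansion gives $\gamma>0$ directly. This proves (A.2).

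**Step 2.** *Frequencies away from zero.* By (A.2), both Floquet multipliers lie inside the unit circle. So $L_\lambda$ is invertible for every $\lambda>0$. Let $\mathsf D=\operatorname{diag}(1,\kappa c^2)$. The matrix $\mathsf{DM}$ is symmetric and positive definite, since $m<1$. Hence, for some $c_1>0$,

$$
(\mathsf DL_\lambda\mathsf w,\mathsf w)\ge(c_1-C/\lambda)\|\mathsf w\|^2 .
$$

Together with continuity in $\lambda$, this bounds $L_\lambda^{-1}$ on $[\lambda_0,\infty)$ for any $\lambda_0>0$. There we take $G_\lambda=L_\lambda^{-1}$ and $\mathsf p_\lambda=0$. For all $\lambda>0$ we put $\mathsf r_\lambda=c_0\lambda^2L_\lambda^{-1}\mathsf r$.

**Step 3.** *Small frequencies.* Given $F$ and a number $g$, consider the problem

$$
L_\lambda\mathsf w+f\mathsf r=F,\qquad\mathsf p_0\mathsf w=g
$$

for a function $\mathsf w$ and a number $f$. With a tilde denoting the oscillating part, it is equivalent to

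$$
\tilde{\mathsf w}=\lambda\,\partial_\vartheta^{-1}\big(\tilde F-\widetilde{\mathsf M\mathsf w}\big),\qquad
\operatorname{av}(\mathsf M\mathsf w)+f\mathsf r=\operatorname{av}F,\qquad\mathsf p_0\mathsf w=g .
$$

At $\lambda=0$ this system is uniquely solvable, because zero is a simple eigenvalue of $\operatorname{av}\mathsf M$. For small $|\lambda|$ its solution is thus analytic in $\lambda$. We write it as

$$
\mathsf w=G_\lambda F+g\,\mathsf s_\lambda,\qquad f=\mathsf p_\lambda F-\mathsf d(\lambda)g .
$$

Then $L_\lambda\mathsf s_\lambda=\mathsf d(\lambda)\mathsf r$, the function $\mathsf s_\lambda$ is smooth, and $\mathsf s_0=\mathsf r$. The maps $G_\lambda$ and $\mathsf p_\lambda$ have the required properties.

The periodic factor $\mathsf y$ of the principal Floquet solution satisfies $L_\lambda\mathsf y=\gamma\mathsf y$. Suitably normalized, it tends to $\mathsf r$ as $\lambda\to0$. Taking $(\mathsf w,f)=(\mathsf y,0)$ gives $\mathsf d(\lambda)\,\mathsf p_0\mathsf y=\gamma\,\mathsf p_\lambda\mathsf y$. So $\mathsf d(\lambda)=c_0\lambda^2+O(\lambda^3)$. Consequently $\mathsf r_\lambda=c_0\lambda^2\mathsf d(\lambda)^{-1}\mathsf s_\lambda$ is smooth up to $\lambda=0$, where it equals $\mathsf r$. ∎

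## Appendix B. A conditional selection principle for eddies of arbitrary shape

We prove Theorem 1.2. Quantities without the index $\nu$ refer to the limit.

**Step 1.** *Strong convergence.* After additive constants are fixed, the potentials converge locally uniformly, and the fields converge in $L^4_{\rm loc}$. So the limit is ideal. Suppose $\chi$ vanishes above a level $s<s_*$, and let $s<s'<s_*$. For small $\nu$, the restriction of $\chi(\Phi^\nu)$ to $\{\Phi<s'\}$ has compact support, so (2.3) holds on that set. The first identity shows that $J^\nu$ converges to some $J$. Both identities then pass to the limit and give (2.5).

By Lemma 2.1, $m=J/\Omega$. At the center $\Omega$ tends to the value of $\omega$, which is positive. So $m$ has a limit $m_0$ there.

Consider an interval $0\le A\le A_1$ on which $m^2\ne1$ and $m^2\ne\mu$. There $|P|$ is bounded below and $Q$ is bounded. By (2.8),

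$$
\tau:=\int_0^AQw^2\,dA=A\,\Omega\,wP,\qquad\text{so}\qquad \tau_A=Qw^2\le C\,\frac{|w|}A\,\tau .
$$

Since $\omega\in C^1$, we have $w=\langle\omega\rangle-\Omega=O(A^{1/2})$, and $|w|/A$ is integrable. Gronwall's inequality gives $\tau=0$. Hence $w=0$ and $m=m_0$ on the interval.

By hypothesis, such an interval exists near the center. Whenever $m=m_0$ up to some streamline in $D$, the hypothesis and continuity provide such an interval reaching beyond that streamline. Thus $w=0$ throughout $D$. By (2.7), $\omega$ and $j$ are constant.

**Step 2.** *Weak convergence.* Now assume only weak convergence in $L^4_{\rm loc}$. The potentials still converge locally uniformly. Take $\chi'(\Phi)=(s-\Phi)_+^2$ in (2.3). The Cauchy–Schwarz inequality gives

$$
\int_{\Phi<s'}(s-\Phi^\nu)_+^2\big[\kappa(\omega^\nu)^2+(j^\nu-J^\nu)^2\big]\le4\kappa\int_{\Phi<s'}|u^\nu|^4\le C .
$$

Since $j^\nu$ converges in distributions, $J^\nu$ is bounded. The fields thus converge weakly in $H^1_{\rm loc}$ and strongly in $L^4_{\rm loc}$. As before, the limit is ideal, $J^\nu\to J$, $\langle j\rangle=J$, and $m=J/\Omega$ has a limit $m_0$.

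Suppose that $4\kappa m^2>(1+\kappa)^2$ on $\{\Phi\le s\}$. Changing the sign of $B$, we may assume $m>0$ there. Let $\chi'\ge0$ have compact support in $(0,s)$, with $\chi(s)=0$. Write $\chi(\Phi)=\tilde\chi(\Pi)$ on this set, and extend $\tilde\chi$ by constants. Testing the vorticity equation with $\tilde\chi(\Pi^\nu)$ and using the induction equation gives

$$
\int\tilde\chi'(\Pi^\nu)\,\omega^\nu\big[\kappa j^\nu+j^\nu-J^\nu\big]+\kappa\tilde\chi''(\Pi^\nu)\,\omega^\nu|B^\nu|^2=0 .
$$

Subtract this from the second identity in (2.3). Evaluated on the limit, the resulting expression equals

$$
\int\tilde\chi'(\Pi)\,(j-J)\,\big[m(j-J)-\omega\big].
$$

This vanishes, because the bracket is constant on streamlines and $\langle j\rangle=J$. Expanding about the weak limit therefore gives

$$
\int\tilde\chi'(\Pi)\Big[\kappa m(\omega^\nu-\omega)^2-(1+\kappa)(\omega^\nu-\omega)(j^\nu-j)+m(j^\nu-j)^2\Big]\longrightarrow0 .
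$$

The quadratic form is positive definite. So $\omega^\nu$ and $j^\nu$ converge strongly in $L^2_{\rm loc}(\{0<\Phi<s\})$.

The second identity in (2.3) now passes to the limit whenever $\chi'$ has compact support in $(0,s)$. By (2.4), $R$ is constant on $(0,s)$, and it tends to zero at the center. Thus $R=0$ on that interval. Since $m^2>1\ge\mu$ there, the Gronwall argument of Step 1 gives $m=m_0$ on $\{\Phi\le s\}$. The strict inequality $4\kappa m_0^2>(1+\kappa)^2$ lets us start at the center and continue past every streamline. ∎
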